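# Every Bell violation gives a communication complexity advantage with interaction, but not without it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Violations of correlator Bell inequalities are known to give advantages in communication complexity. Whether every Bell violation does so was left open by Tavakoli, Żukowski and Brukner. We show that the answer depends on interaction. From any Bell inequality, with any numbers of parties, settings and outcomes, we construct a Boolean function, an input distribution and a bit budget. One use of any box that violates the inequality by a prescribed margin then beats all classical interactive protocols within that budget. For one-way communication we characterize the useful boxes and prove that many copies help only if one copy does. We then exhibit a nonlocal quantum box that is useless in every one-way problem, for every message size and every number of copies.

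## I. Introduction

Bell nonlocality [1,2] cannot carry a message, yet it can make messages more effective. This is studied in communication complexity (CC), where separated parties evaluate a function of their joint inputs with a limited number of bits [3–5]. A box with a local hidden variable (LHV) model can be replaced by shared randomness, so nonlocality is necessary for an advantage. We ask whether it is sufficient.

Brukner, Żukowski, Pan and Zeilinger [6] turned every full-correlator inequality with binary outcomes into a CC problem in which each party broadcasts one bit. Jia, Wei, Wu and Guo [7] gave a graph-theoretic construction for homogeneous correlator inequalities with coefficients $\pm1$. Lower-order correlators and modified causal structures are treated in Refs. [8,9]. In the opposite direction, large quantum advantages in CC yield Bell violations [10,11].

Beyond correlators the situation has been unclear. Tavakoli, Żukowski and Brukner [12] showed that earlier constructions based on the Collins–Gisin–Linden–Massar–Popescu (CGLMP) inequality [13] had overlooked classical strategies. They also found numerically a nonlocal box that is useless in one fixed one-way scenario, and left open the case of arbitrarily many inputs and outputs. Rout *et al.* [14] obtained advantages from nonlocal faces of the no-signaling polytope and from some noisy versions of them. Shaya [15] showed that nonlocality against two-outcome sender measurements can be exploited with one bit. She also gave CGLMP-violating examples that escape her test, although escaping it does not by itself provide a classical simulation.

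Here we settle the question in both standard models.

- **With interaction, the answer is yes.** Every nonlocal box, for any number of parties, gives an advantage for some Boolean function (Theorem 1). This extends Refs. [6,7] to all Bell inequalities.
- **In the one-way model of Ref. [12], the answer is no.** We characterize the useful boxes (Theorem 2) and find nonlocal quantum boxes that are never useful (Theorem 3).

Our interactive construction borrows three ideas. It uses pointer chasing [16], hides the decisive move in a secret round as in fair coin tossing [17], and adds deterministic inputs to constrain classical strategies, as in Refs. [14,15,18].

Sections II and III describe the Bell tests and communication models. Section IV proves the interactive result, Sec. V treats one-way communication, and Sec. VI discusses what remains open.

## II. Bell inequalities and boxes

Consider $n\ge2$ parties with settings $x_k\in\{0,\dots,s-1\}$ and outcomes $a_k\in\{0,\dots,d-1\}$. A *box* is a no-signaling distribution $P(a|x)$, where $a=(a_1,\dots,a_n)$ and $x=(x_1,\dots,x_n)$. It is *local* if it is a mixture of boxes in which each $a_k$ is a function of $x_k$.

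The local boxes form a polytope, so every nonlocal box violates a linear inequality. After shifting and rescaling the coefficients [19], the inequality reads

$$\mathcal B(P)=\sum_x\nu(x)\sum_a w(a,x)P(a|x)\overset{LHV}{\le}B_C, \tag{1}$$

where $\nu$ is a probability distribution and $0\le w\le1$.

**Example 1.** Every test function of Ref. [7] can be brought to the form (1), including the inhomogeneous ones and those with arbitrary real coefficients.

**Example 2.** Let Alice and Bob have settings $x,y\in\{0,1\}$ and outcomes $a,b\in\mathbb Z_3$. Write $[\cdot]$ for the residue in $\{0,1,2\}$, and put

$$D_{xy}=\big[(-1)^{x+y}(a-b)-\kappa_{xy}\big],\qquad \kappa_{01}=1,\quad\kappa_{00}=\kappa_{10}=\kappa_{11}=0. \tag{2}$$

For a deterministic assignment of outcomes, the four values $D_{xy}$ sum to $2$ modulo $3$. This gives the CGLMP inequality in the form of Ref. [20],

$$\sum_{x,y}\langle D_{xy}\rangle\overset{LHV}{\ge}2 .$$

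For a probability vector $p=(p_0,p_1,p_2)$, define $P_p(a,b|x,y)=p_{D_{xy}}/3$. This box violates the inequality exactly when $p_1+2p_2<1/2$.

The vectors $p'=(\frac12,\frac12,0)$ and $p''=(\frac34,0,\frac14)$ give local boxes. Indeed, any four residues with sum $2$ modulo $3$ are realized by a deterministic assignment. Take a random arrangement of $(1,1,0,0)$ or of $(2,0,0,0)$, and add a common uniform shift to all outcomes.

For the usual quantum box, measure the state $\sum_j|jj\rangle/\sqrt3$ in the bases

$$\tfrac1{\sqrt3}\sum_j e^{2\pi i j(a+\alpha_x)/3}|j\rangle,\qquad \tfrac1{\sqrt3}\sum_j e^{-2\pi i j(b+\eta_y)/3}|j\rangle,$$

with $(\alpha_0,\alpha_1)=(\frac34,\frac14)$ and $(\eta_0,\eta_1)=(\frac12,0)$. The result is $P_p$ with $p_D=\frac19\big(1+2\cos\frac{2\pi(D+1/4)}3\big)^2$, that is,

$$p^Q=\tfrac19\big(4+2\sqrt3,\;4-2\sqrt3,\;1\big).$$

At visibility $V$ the vector becomes $p(V)=Vp^Q+(1-V)(\frac13,\frac13,\frac13)$. It violates the inequality when $V>(6\sqrt3-9)/2$.

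## III. Communication complexity problems

In an *interactive problem*, party $k$ receives $X_k$, the tuple $X$ has distribution $\mu$, and the goal is to compute a Boolean function $F(X)$. A deterministic $c$-bit protocol is a binary tree of depth at most $c$. At each internal node one party broadcasts a bit that depends on its input, and each leaf carries an answer [4]. The order of speaking and the number of rounds are unrestricted.

The inputs that reach a node form a *rectangle*, meaning a product of one set for each party. A classical protocol may also use shared randomness. Its success probability is then an average over deterministic protocols, so it suffices to bound those.

In a *one-way problem* [12], Alice receives $X$ and sends Bob a message $m\in\{1,\dots,M\}$. Bob receives $Y$ and outputs $o$. All alphabets are finite, and the score is an arbitrary linear function of the probabilities $p(o|X,Y)$. When several copies of a box are available, each party may query them in any order and choose settings adaptively. Bob may also wait for the message before querying.

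In either model, a box gives an *advantage* if some protocol using it does strictly better than every classical protocol with the same communication bound.

## IV. From Bell inequality violation to advantage in interactive problems

If the parties simply announce their outcomes, a classical protocol has two ways to cheat. It can spend the bits on something else, and a late speaker can adapt its outcome to what it has heard. We prevent the first by check inputs, and the second by hiding when each outcome is chosen.

Fix the inequality (1) and a margin $0<\varepsilon\le1$. Let $q$ be the least power of two with $q\ge\max\{d,s,4/\varepsilon\}$, so that $q\ge4$. Put

$$r=\lceil36\,n^2d^n/\varepsilon^2\rceil,\qquad N=n(r+3)+1,\qquad c=N\log_2q+1 .$$

**The dialogue.** The parties broadcast $N$ symbols of $\mathbb Z_q$, in three stages.

1. In each of $r+1$ rounds, parties $1,\dots,n$ send one symbol each, in that order. The last symbol of this stage is called $\theta\in\{0,\dots,q-1\}$.
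2. Each party sends two symbols, which are read as an announcement $(x_k,a_k)$.
3. Party 1 sends a *closing symbol*.

The resulting string $\ell\in\mathbb Z_q^N$ is the *transcript*. Let $W$ be the set of transcripts whose closing symbol is $0$ and whose announcements are in range and satisfy $\theta<\lfloor q\,w(a,x)\rfloor$. The random threshold is needed because deterministic predicates on $(a,x)$ miss some nonlocal boxes [21].

A *strategy* of party $k$ assigns a symbol to every prefix after which $k$ speaks. It *follows* $\ell$ if it assigns the next symbol of $\ell$ to each such prefix of $\ell$. Two distinct transcripts *part at* $k$ if their first differing symbol belongs to party $k$. Some strategy of $k$ follows both exactly when they do not part at $k$.

**Game inputs.** A game input is a triple $G_k=(x_k,t_k,R_k)$. The settings $x$ are drawn from $\nu$. The secret round $t_k$ is uniform in $\{1,\dots,r\}$. The table $R_k$ assigns a uniform symbol to every string of length at most $N$. All the rounds $t_k$ and all table entries are independent of each other and of $x$.

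For an outcome $a_k$, define the strategy $\sigma(G_k,a_k)$ as follows. In round $j$ of the first stage it sends

$$R_k(u)+a_k\,\delta_{j,t_k}, \tag{3}$$

where $u$ is the string of symbols sent so far by the *other* parties. In the second stage it announces $(x_k,a_k)$. If $k=1$, it closes with $0$.

**Check inputs.** For $k<n$, a check input is any strategy of party $k$. For party $n$, it is a set $T$ consisting of one transcript, or of two transcripts that do not part at $n$.

**The reference protocol.** A party holding $G_k$ obtains an outcome $a_k$ and plays $\sigma(G_k,a_k)$. A party holding a strategy plays it. Party $n$, when holding $T$, plays a fixed strategy that follows every member of $T$.

After the dialogue, party $n$ broadcasts a verdict bit, which is the answer. On a game input the verdict is $1$ exactly when $\ell\in W$. On a check input it is $1$ exactly when $\ell\in T$. The protocol uses $c$ bits.

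**The function.** A *check tuple* is an input tuple that contains at least one check input and whose verdict is the same for all choices of the outcomes $a_k$. On a check tuple, $F$ equals this verdict. On every other tuple, $F=1$.

If there are $K$ check tuples, set $\delta=1/(K+1)$. The distribution $\mu$ gives weight $\delta$ to each check tuple. With the remaining probability $\delta$, all parties receive game inputs, distributed as above.

**Theorem 1.** For this problem, every classical $c$-bit protocol satisfies

$$p_{\rm succ}\le1-\delta+\delta\,(B_C+\varepsilon/2), \tag{4}$$

while one use of any box $P$ and $c$ bits achieve

$$p_{\rm succ}\ge1-\delta+\delta\,(\mathcal B(P)-\varepsilon/4). \tag{5}$$

Every box with $\mathcal B(P)\ge B_C+\varepsilon$ therefore gives an advantage. In particular, a box is nonlocal if and only if it gives an advantage for some Boolean function.

### A. Classical protocols

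We first consider parties who obey Eq. (3) but choose their own outcomes. A *committing strategy* reads its symbols from $R_k$ until round $t_k$. There, having seen the prefix $v$, it chooses an arbitrary outcome $a_k=A_k(G_k,v)$. From that move on it plays $\sigma(G_k,a_k)$.

**Lemma 1.** On random game inputs, committing strategies produce a transcript in $W$ with probability at most $B_C+\varepsilon/2$.

*Proof.*—Fix $x$. Let $h$ denote the string of the first stage, and let $\mathbb E_h$ be the uniform average over it. Define $\pi_k(h,a_k)$ as $q^{r+1}$ times the probability that party $k$, fed the other parties' symbols of $h$, produces its own symbols of $h$ and chooses $a_k$. The pairs $(t_k,R_k)$ are independent, so

$$\Pr[\ell\in W\,|\,x]=\mathbb E_h\sum_a\mathbf 1\big[\theta<\lfloor qw(a,x)\rfloor\big]\prod_k\pi_k(h,a_k). \tag{6}$$

We will approximate each $\pi_k$ by an LHV response function.

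Fix one party and drop its index. Let $m_j$ be its symbol in round $j$ of $h$. Let $v_j$ be the prefix preceding that symbol, and $u_j$ the part of $v_j$ sent by the others. The strings $u_j$ have different lengths, so they address different table entries. Hence $\pi=\frac1r\sum_{t=1}^r\pi_t$, where

$$\pi_t(h,a)=\Pr_R\big[A(G,v_t)=a\;\big|\;R(u_j)+a\delta_{j,t}=m_j\text{ for all }j\big]$$

and $G$ has secret round $t$. Define also

$$\tilde\pi_t(h,a)=\Pr_R\big[A(G,v_t)=a\;\big|\;R(u_j)=m_j\text{ for }j<t\big],\qquad\tilde\pi=\frac1r\sum_{t=1}^r\tilde\pi_t .$$

Each $\tilde\pi_t(h,\cdot)$ is a probability distribution. It depends only on the party's own setting and on $v_t$. Using the norm $\|g\|^2=\mathbb E_h\sum_a|g(h,a)|^2$, we claim that

$$\|\pi-\tilde\pi\|^2\le9/r. \tag{7}$$

To prove this, fix $t$, $a$ and $v_t$, and set $R(u_j)=m_j$ for $j<t$. Regard the indicator of $A(G,v_t)=a$ as a function $f$ of the remaining entries, with $R(u_t)+a$ as the variable in place of $R(u_t)$. These variables are independent and uniform. Expand $f=\sum_\chi\hat f(\chi)\chi$ in characters. The *support* of $\chi$ is the set of entries on which it depends.

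The constant term is $\tilde\pi_t(h,a)$. Since $f$ is an indicator, Parseval's identity gives $\sum_\chi|\hat f(\chi)|^2=\tilde\pi_t(h,a)$.

The conditioning in $\pi_t$ keeps the characters supported in $\{u_t,\dots,u_{r+1}\}$ and evaluates them at $m_t,\dots,m_{r+1}$. Group the nonconstant terms by the last entry $u_j$ of their support:

$$\pi_t-\tilde\pi_t=\sum_{j=t}^{r+1}\Delta_{t,j}.$$

The function $\Delta_{t,j}$ depends on $h$ only through $(v_j,m_j)$, and it has mean zero over $m_j$. Thus $\Delta_{t,j}$ and $\Delta_{t',j'}$ are orthogonal whenever $j\ne j'$.

A given character contributes to $\Delta_{t,j}$ only if $u_j$ is the longest string in its support. The other parties send at least $j-t$ symbols between the prefixes $v_t$ and $v_j$. Given $v_t$, this event therefore has probability at most $q^{-(j-t)}\le4^{-(j-t)}$. Apply Parseval's identity to $m_t,\dots,m_j$, and then average over the other parties' symbols. This gives

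$$\mathbb E_h\big[\,|\Delta_{t,j}(h,a)|^2\;\big|\;v_t\big]\le4^{-(j-t)}\,\tilde\pi_t(h,a).$$

Summing over $a$ yields $\|\Delta_{t,j}\|\le2^{-(j-t)}$. Consequently

$$\|\pi-\tilde\pi\|^2=\frac1{r^2}\sum_{j=1}^{r+1}\Big\|\sum_{t\le\min(j,r)}\Delta_{t,j}\Big\|^2\le\frac{4(r+1)}{r^2}\le\frac9r,$$

which proves Eq. (7).

Now replace $\pi_k$ by $\tilde\pi_k$ in Eq. (6), for $k=1,\dots,n$ in turn. The $k$th replacement changes the value by at most

$$\mathbb E_h\Big[\rho_k(h)\sum_{a_k}|\pi_k-\tilde\pi_k|\Big],\qquad\rho_k(h)=\prod_{k'>k}\sum_{a_{k'}}\pi_{k'}(h,a_{k'}).$$

Here $\rho_k$ is the density of $h$ when the parties after $k$ play their strategies and the rest send uniform symbols. Thus $\mathbb E_h\rho_k=1$. Every $\pi_{k'}$ is at most $1$, so $\rho_k\le d^{n-1}$ and $\mathbb E_h\rho_k^2\le d^{n-1}$. By the Cauchy–Schwarz inequality and Eq. (7), the total change is at most

$$n\sqrt{d^{n-1}}\,\sqrt{9d/r}\le\varepsilon/2 .$$

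The responses $\tilde\pi_k$ define an LHV model whose hidden variable is the first $r$ rounds of $h$. Under $\mathbb E_h$, the symbol $\theta$ is uniform and independent of those rounds. The modified expression, averaged over $\nu$, is therefore at most $B_C$. ∎

Next we show that the check tuples force an arbitrary protocol to behave in this way.

**Lemma 2.** Let $\Pi$ be a deterministic $c$-bit protocol that is correct on all check tuples. Then there are committing strategies whose transcript lies in $W$ on every tuple of game inputs for which $\Pi$ answers $1$.

*Proof.*—Pad $\Pi$ to depth exactly $c$. For each node at depth $c-1$, the inputs that pass through it and receive the answer $1$ form a rectangle, possibly empty. The accepted inputs are thus a disjoint union of at most $2^{c-1}=q^N$ rectangles.

*Step 1: the rectangles correspond to transcripts.* Let $S_\ell$ be the set of tuples $\tau$ of strategies of parties $1,\dots,n-1$ that all follow $\ell$. It is a product set, and its size $S$ does not depend on $\ell$. Every $(\tau,T)$ is a check tuple, and

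$$F(\tau,T)=1\iff\tau\in\bigcup_{\ell\in T}S_\ell .$$

For distinct transcripts $\ell_1,\dots,\ell_j$ we have

$$|S_{\ell_1}\cap\dots\cap S_{\ell_j}|\le q^{-(j-1)}S. \tag{8}$$

Indeed, if two of them differ only in the closing symbol, the intersection is empty. Otherwise party 1's closing symbol is prescribed at $j-1$ prefixes that $\ell_1$ leaves free.

There are $q^NS$ accepted inputs of the form $(\tau,\{\ell\})$. Suppose the last factor of a rectangle contains exactly $j\ge1$ singletons. By Eq. (8), the rectangle covers at most $jq^{-(j-1)}S$ of these inputs. This bound equals $S$ for $j=1$ and is smaller for $j\ge2$, because $q\ge4$.

There must therefore be exactly $q^N$ rectangles, one for each transcript. Denote them by $Q_\ell=Q_\ell^1\times\dots\times Q_\ell^n$. The only singleton in $Q_\ell^n$ is $\{\ell\}$. For $k<n$, a strategy belongs to $Q_\ell^k$ exactly when it follows $\ell$.

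*Step 2: a check input $T=\{\ell,\ell'\}$ belongs to both $Q_\ell^n$ and $Q_{\ell'}^n$.* By Eq. (8) we can choose $\tau\in S_\ell\setminus S_{\ell'}$. The accepted input $(\tau,T)$ lies in some $Q_{\ell''}$. Then $\tau\in S_{\ell''}$. Moreover, all of $S_{\ell''}\times\{T\}$ is accepted, so $S_{\ell''}\subseteq S_\ell\cup S_{\ell'}$.

If $\ell''\notin T$, this union would cover at most a fraction $2/q<1$ of $S_{\ell''}$. Hence $\ell''\in T$, and the choice of $\tau$ gives $\ell''=\ell$. The argument for $\ell'$ is symmetric.

*Step 3: game inputs.* Put $\Lambda(G_k)=\{\ell:G_k\in Q_\ell^k\}$. This set has two properties.

(a) No two of its members part at $k$.

Suppose that $\ell$ and $\ell'$ did. Then every other party $k'$ has a check input in $Q_\ell^{k'}\cap Q_{\ell'}^{k'}$. For $k'<n$, take a strategy following both transcripts. For $k'=n$, take $\{\ell,\ell'\}$ and use Step 2. Together with $G_k$, these inputs form a point of two disjoint rectangles, which is impossible.

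(b) Each $\ell\in\Lambda(G_k)$ is followed by $\sigma(G_k,a)$ for some $a$. If $k=n$, then also $\ell\in W$.

For $k<n$, give party $n$ the input $\{\ell\}$, and give the remaining parties strategies that follow $\ell$. This tuple lies in $Q_\ell$. If (b) failed, its verdict would be $0$ for every $a$. It would then be a check tuple on which $\Pi$ errs.

For $k=n$, give the other parties strategies that follow $\ell$. Choose party 1's strategy so that it closes with $1$ after every prefix of length $N-1$ other than that of $\ell$. Again the tuple lies in $Q_\ell$. A verdict $1$ requires the closing symbol $0$, so it requires the transcript to equal $\ell$ and to lie in $W$. If (b) failed, $\Pi$ would again err on a check tuple.

*Step 4: the committing strategies.* Let $v$ be a prefix preceding party $k$'s move in round $t_k$. If no member of $\Lambda(G_k)$ extends $v$, set $A_k(G_k,v)=0$. Otherwise, by (a), all members extending $v$ have the same next symbol. By (b), this symbol is $R_k(u)+a$ for an outcome $a$, which is unique since $d\le q$. Set $A_k(G_k,v)=a$.

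The resulting committing strategy follows every member of $\Lambda(G_k)$. If $\Pi$ accepts $(G_1,\dots,G_n)$, this tuple lies in some $Q_\ell$. All the committing strategies then follow $\ell$, and $\ell\in W$ by (b). ∎

*Proof of the classical bound (4).*—A deterministic protocol that errs on a check tuple succeeds with probability at most $1-\delta$. Otherwise, by Lemmas 1 and 2, it accepts random game inputs with probability at most $B_C+\varepsilon/2$. Since $F=1$ on tuples of game inputs, Eq. (4) follows. ∎

### B. Box-assisted protocol

The parties run the reference protocol. A party with a game input obtains $a_k$ by entering $x_k$ into the box, before any communication. By definition, the answer is correct on every check tuple.

When all inputs are game inputs, condition on $x$, $a$ and the secret rounds. Each symbol in Eq. (3) uses a table entry that has not been read before. The first-stage string, and in particular $\theta$, is therefore uniform. The verdict is $1$ with probability

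$$\sum_x\nu(x)\sum_a\frac{\lfloor qw(a,x)\rfloor}{q}P(a|x)\ge\mathcal B(P)-\frac1q\ge\mathcal B(P)-\frac\varepsilon4 .$$

This proves Eq. (5). Every nonlocal box violates some inequality (1) by some $\varepsilon>0$, and local boxes can be replaced by shared randomness. This completes the proof of Theorem 1. ∎

The argument covers quantum and post-quantum boxes alike. The advantage also persists if only party $n$ must learn the answer. In that case the verdict need not be sent, and a classical protocol with $c-1$ bits becomes a $c$-bit protocol when its answer is appended.

## V. Bell inequality violation without advantage in one-way problems

### A. Which boxes are useful

Let $P(a,b|x,y)$ be a bipartite box. In an LHV model, Bob has one deterministic response function. In a one-way protocol, he may have a different one for each message.

We say that $P$ has an *$M$-message model* if there is a random tuple $\beta=(\beta_1,\dots,\beta_M)$ of response functions $y\mapsto b$ with the following property. For every $x$ and every map $z$ from Alice's outcomes to $\{1,\dots,M\}$, there is a random message $J$, jointly distributed with $\beta$, such that

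$$\Pr[J=m,\ \beta_m(y)=b]=\sum_{a:\,z(a)=m}P(a,b|x,y)\quad\text{for all }m,y,b. \tag{9}$$

The distribution of $\beta$ must not depend on $x$ or $z$. The boxes that have such a model form a convex set. This set contains the local boxes, for which we take all the $\beta_m$ equal.

**Theorem 2.** For every box $P$ and every $M$, the following are equivalent.

1. $P$ has an $M$-message model.
2. One copy of $P$ gives no advantage in any one-way problem with $M$ messages.
3. No finite number of copies of $P$ gives an advantage in any such problem.

*Proof.*—Statement 3 clearly implies statement 2.

Assume statement 2. Give Alice the input $(x,z)$ and Bob the input $y$. Let Alice send $m=z(a)$, and let Bob output $(m,b)$. No linear score separates these statistics from the classical polytope, so a mixture of deterministic protocols reproduces them.

Fix a protocol of positive weight in the mixture. When $z$ is constant with value $m$, the first component of Bob's output is $m$ for every $y$. For a fixed $x$, the $M$ constant maps therefore use $M$ different messages. After renaming the messages, Bob's first component always equals the message received. Let $\beta_m(y)$ be his second component, and let $J$ be Alice's message. Then Eq. (9) holds, which is statement 1.

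Now assume statement 1. Let $\varphi_{a|x}(b|y)=P(a,b|x,y)/P(a|x)$ be Bob's conditional state, for $P(a|x)>0$. Let $e_{\beta_m}$ be the deterministic state defined by $\beta_m$. For any linear functionals $H_1,\dots,H_M$ of Bob's state,

$$\sum_aP(a|x)\max_mH_m(\varphi_{a|x})\le\mathbb E\max_mH_m(e_{\beta_m}). \tag{10}$$

To see this, let $z(a)$ be a maximizing index on the left. By Eq. (9), the left side then equals $\mathbb E\,H_J(e_{\beta_J})$.

Consider a protocol with $L$ copies. We may fix all its auxiliary randomness and assume that both parties query every copy. A pair of query histories has probability $\prod_iP(a_i,b_i|x_i,y_i)$. Given Alice's history, a history of Bob therefore has probability $\prod_i\varphi_{a_i|x_i}(b_i|y_i)$.

It follows that the score contributed by Alice's input $X$ and message $m$, summed over Bob's inputs, is a multilinear function $H_{X,m}$ of Bob's $L$ conditional states. The total score is at most

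$$\sum_X\mathbb E\max_mH_{X,m}(\varphi_{a_1|x_1},\dots,\varphi_{a_L|x_L})\le\sum_X\mathbb E\max_mH_{X,m}(e_{\beta^1_m},\dots,e_{\beta^L_m}), \tag{11}$$

where $\beta^1,\dots,\beta^L$ are independent samples of $\beta$.

We prove Eq. (11) for each $X$ by induction on $L$, for arbitrary multilinear functions and adaptive queries. The case $L=1$ is Eq. (10). In general, suppose Alice first queries copy $i$. For each outcome of this query, the induction hypothesis replaces the other $L-1$ states by samples. With those samples fixed, Eq. (10) replaces the state of copy $i$.

The right side of Eq. (11) is attained classically. The parties share $\beta^1,\dots,\beta^L$, and Alice sends a maximizing $m$. Bob runs his original procedure, with $\beta_m^i$ in place of copy $i$. This proves statement 3. ∎

If Alice has two outcomes and $M\ge2$, such a model is already an LHV model. The constant map $z\equiv1$ shows that $\beta_1$ reproduces Bob's marginals. For $z(a)=a+1$, let Alice output $0$ exactly when $J=1$, and let Bob always use $\beta_1$. This reproduces $P$.

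Every nonlocal box with a binary sender is therefore useful, in agreement with Ref. [15]. This includes the numerical example of Ref. [12], once more inputs and outputs are allowed. A useless nonlocal box needs at least three outcomes on the sender's side, and we now show that three suffice.

### B. Nonlocal quantum boxes that are never useful

**Theorem 3.** In the notation of Example 2, let $p^*=\frac19(6,2,1)$. The box $P_{p^*}$ is quantum and nonlocal. No number of copies of it gives an advantage in any one-way problem, in either direction, for any message size. The same holds for $P_{p(V)}$ whenever

$$0.696\approx\frac{6\sqrt3-9}{2}<V\le\frac{21}{11+10\sqrt3}\approx0.7415 .$$

*Proof.*—For $P_{p^*}$ we have $\sum\langle D_{xy}\rangle=16/9<2$, so the box is nonlocal. The vector $p^*$ lies on the segment between $p^Q$ and the local vector $\frac59p'+\frac49p''=\frac1{18}(11,5,2)$. The quantum set is convex, so $P_{p^*}$ is quantum.

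We construct an $M$-message model for every $M$. Choose one of Bob's two settings uniformly at random. Call it $y_0$, and call the other $y_1$. The answers $\beta_m(y_0)$ all equal one uniform element of $\mathbb Z_3$. The answers $\beta_m(y_1)$ are uniform, independent for different $m$, and independent of the common answer.

Fix $x$ and $y_0$. With $\zeta=(-1)^{x+y_0}$, relabel the outcomes as

$$i=\zeta a,\qquad u=\zeta\beta_m(y_0)+\kappa_{xy_0},\qquad\gamma_m=\zeta\beta_m(y_1)-\kappa_{xy_1}.$$

The variables $u,\gamma_1,\dots,\gamma_M$ are independent and uniform. By Eq. (2), $D_{xy_0}=[i-u]$ and $D_{xy_1}=[\gamma_m-i]$. We now regard $z$ as a function of $i$.

Put $f=\frac19(8,1,0)$ and $g=\frac19(4,3,2)$. We will choose $J$ so that

$$\Pr[J=m,\ u=u']=\frac13\sum_{i:\,z(i)=m}f_{[i-u']}, \tag{12}$$

$$\Pr[J=m,\ \gamma_m=\gamma]=\frac13\sum_{i:\,z(i)=m}g_{[\gamma-i]}. \tag{13}$$

Since $(f+g)/2=p^*$, averaging over $y_0$ then gives Eq. (9).

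Alice's default message is $z(u)$. Whenever $z(u+1)\ne z(u)$, she switches to $z(u+1)$ on an event that has probability $1/9$ given $u$. Any rule of this kind satisfies Eq. (12).

Without switching, the left side of Eq. (13) would be $|z^{-1}(m)|/9$. Now $g/3=(\frac19,\frac19,\frac19)+\frac1{27}(1,0,-1)$. So for each $i$ with $z(i)=m$, the switches must add $1/27$ at $\gamma=i$ and remove $1/27$ at $\gamma=i+2$. There are three cases.

- **The map $z$ is constant.** The required changes cancel, and Alice never switches.

- **The map $z$ is injective.** Alice switches when $\gamma_{z(u)}=u+2$ and $\gamma_{z(u+1)}=u+1$. Consider the message $z(i)$. The switch at $u=i$ removes $1/27$ at $\gamma=i+2$, and the switch at $u=i-1$ adds $1/27$ at $\gamma=i$.

- **The map $z$ takes two values.** Say $z(i_0)=m$, and the other two outcomes are mapped to $m'$. At $u=i_0$, Alice switches when $\gamma_m=\gamma_{m'}=i_0+2$. At $u=i_0-1$, she switches when $\gamma_m=\gamma_{m'}=i_0$. The message $m$ gains $1/27$ at $i_0$ and loses $1/27$ at $i_0+2$. The message $m'$ undergoes the opposite change. This is what is required, because the required changes for the three outcomes sum to zero.

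The model therefore exists, and Theorem 2 applies. The construction uses only that the sign in Eq. (2) flips with the receiver's setting. It works equally well with the parties exchanged.

Finally, let $V_1=21/(11+10\sqrt3)$. Both $p^*$ and $p''$ satisfy $5p_1+8p_2=2$. Along the noisy family,

$$5p_1(V)+8p_2(V)=\frac{13}3-\frac{11+10\sqrt3}{9}\,V,$$

which equals $2$ at $V_1$. Moreover, $p_1(V_1)\approx0.130$ lies between $0$ and $2/9$. Thus $p(V_1)$ is a mixture of $p^*$ and $p''$, and by convexity its box has a model for every $M$. Smaller visibilities follow by mixing with the uniform box. These boxes are quantum, and they are nonlocal in the stated range by Example 2. ∎

For two parties, a single round of simultaneous broadcasts, judged by one party's answer, is a one-way protocol. Theorem 3 thus shows that the scheme of Refs. [6,7] cannot be extended to all Bell violations, even with longer messages and more copies.

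## VI. Conclusions and discussions

Bell nonlocality is exactly the property that makes a box useful for interactive communication complexity. For one-way communication, the relevant property is the absence of an $M$-message model for some $M$, and this is strictly stronger than nonlocality. The boxes of Theorem 3 separate the two notions. Arbitrarily many copies of them never improve a single message, yet one copy improves a suitable dialogue.

Theorem 1 establishes a strict advantage, not a large one. The budget $c$ is polynomial in $1/\varepsilon$ for a fixed Bell scenario, but the guaranteed gap $\delta\varepsilon/4$ in success probability is doubly exponentially small in $c$. We do not know whether every nonlocal box can give a constant gap, or save a constant fraction of the bits, when many copies are allowed. The number of rounds is also open. Our construction uses $O(n^2d^n/\varepsilon^2)$ rounds and Theorem 3 excludes a single message, but some fixed number of rounds might suffice for all nonlocal boxes.
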